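# A Wecken theorem for all periods at once

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jezierski proved that a self-map $f$ of a manifold of dimension at least 3 can be deformed to attain the Nielsen–Jiang lower bound $NF_n(f)$ for any one period $n$. He asked whether a single map can attain it for all $n$. We determine exactly which sequences occur as the numbers of periodic orbits of a map homotopic to $f$. The criterion uses Nielsen classes of pseudo-orbits whose jumps are bounded independently of the period. It gives a positive answer for all maps of infra-nilmanifolds of dimension at least 3, and an all-periods converse to the Lefschetz theorem on simply connected manifolds. In general the answer is negative. In every dimension at least 4 there is a map $f$ with $N(f^n)=0$ for all $n$ such that every map homotopic to $f$ has exponentially many periodic points.

## 1. Introduction

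Throughout, $M$ is a closed connected Riemannian manifold of dimension $m\ge3$. Maps are continuous unless they are called smooth.

### Previous results

The Nielsen–Jiang numbers $NF_n(f)$ and $NP_n(f)$ are lower bounds, for every $g\simeq f$, for $\#\mathrm{Fix}(g^n)$ and for the number of points of least period $n$ [Ji, JM]. Jezierski's Wecken theorem [J1, J2, J3] says that for each $n$ there is $g_n\simeq f$ with $\#\mathrm{Fix}(g_n^n)=NF_n(f)$. Malkiewich and Ponto [MP] assembled the obstructions for all $n$ into one class in topological restriction homology. Its vanishing again gives a separate map for each $n$.

Jezierski asked whether one map can serve for all $n$ (see [J2] and [D, §6]). Some compatibility is needed: the antipodal map of $S^4$ has $NF_1=0$ and $NF_2=1$, and no map attains both. The natural setting is that of *essentially reducible* maps, for which essential classes reduce only to essential classes. For these maps
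$$NF_n(f)=\sum_{d\mid n}NP_d(f),\tag{1}$$
where $NP_d(f)/d$ is the number of essential irreducible orbits of Reidemeister classes of $f^d$ [JM, 5.1.22]. Any finite number of the bounds can then be attained together.

All maps of infra-nilmanifolds are essentially reducible [LZ]. Dugardein [D] answered the question for the semi-hyperbolic ones, whose linear part has no root of unity as an eigenvalue: the affine representative works. He also showed that in the remaining cases, unless all $N(f^n)$ vanish, some iterate of the affine representative has infinitely many fixed points.

### Classes at a bounded scale

Let $0<K\le\infty$. A **$K$-cycle** of $f$ of length $n$ consists of points $x_i\in M$, $i\in\mathbb Z/n$, and homotopy classes of paths from $f(x_i)$ to $x_{i+1}$, each containing a path of length less than $K$. These cycles form an open subset of a covering space of $M^n$. Its components are the **$K$-classes** of length $n$.

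A fixed point $x$ of $f^n$ gives the **exact** cycle $(x,fx,\dots,f^{n-1}x)$, with constant paths. The exact cycles in a $K$-class form an open and closed subset of $\mathrm{Fix}(f^n)$. The fixed point index of this subset is the **index** of the class. The class is **essential** if its index is nonzero.

A **copy** of a cycle is a cyclic rotation of that cycle repeated one or more times. A **$K$-system of type $(a_d)_{d\ge1}$** is a family of $K$-cycles, with $a_d<\infty$ members of length $d$, such that every essential $K$-class of every length contains a copy of a member.

For $K=\infty$ this is the classical theory. Sliding $x_1,\dots,x_{n-1}$ in turn along their paths reduces a cycle to a point $x_0$ and a class of paths from $f^n(x_0)$ to $x_0$. So the $\infty$-classes are the Reidemeister classes of $f^n$. Rotation is the action of $f$ on them, and repetition is boosting.

### Results

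**Theorem A.** *Let $f:M\to M$, and let $(a_d)_{d\ge1}$ be nonnegative integers. The following are equivalent.*

1. *Some $g\simeq f$ has exactly $a_d$ orbits of least period $d$, for every $d$.*
2. *For some $K<\infty$, the map $f$ has a $K$-system of type $(a_d)$.*

*In particular, $f$ is homotopic to a map without periodic points if and only if, for some finite $K$, all its $K$-classes have index zero.*

**Theorem B.** *Suppose that $M$ is an infra-nilmanifold and $f$ is arbitrary, or that $\pi_1M$ is finite or abelian and $f$ is essentially reducible. Then there is $g\simeq f$ with*
$$\#\mathrm{Fix}(g^n)=NF_n(f)\qquad\text{for every }n\ge1.$$

This $g$ has exactly $NP_n(f)$ points of least period $n$. Its set of periods is therefore exactly the set of homotopy minimal periods of $f$.

**Corollary C.** *Let $M$ be simply connected. Then $(a_d)$ is realized by a map homotopic to $f$ if and only if every $n$ with $L(f^n)\ne0$ has a divisor $d$ with $a_d>0$. In particular, $f$ is always homotopic to a map with exactly one periodic point. It is homotopic to a map with none if and only if $L(f^n)=0$ for all $n$.*

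The next theorem shows that the finiteness of $K$ in Theorem A is a new obstruction.

**Theorem D.** *For every $m\ge4$ there are a closed orientable smooth $m$-manifold $M$ and a map $f:M\to M$ with the following properties.*

1. *$N(f^n)=0$, and hence $NF_n(f)=0$, for all $n$.*
2. *Every $g\simeq f$ has at least $2^n$ points of least period $n$ for all $n\ge n_0(g)$.*

The maps produced by Theorem A cannot be $C^1$ in general, because a $C^1$ map with unbounded Lefschetz numbers has infinitely many periodic points [SS]. We do not know whether Theorem D holds for $m=3$.

### Method

Removing the periods one after another gives a sequence of maps that need not converge, since two orbits may cancel only after a large deformation. The main step, Proposition 5, changes the map so that *all* later cancellations become possible at an arbitrarily small scale. It does so without restoring the orbits already removed.

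For fixed points and small $K$, the classes above are a version of Brown's $\varepsilon$-Nielsen classes [B]. Section 4 is a controlled form of Jezierski's theorem and follows his strategy of cancelling orbits along arcs. We prove it in full because we need the control. Using maps with connected fibres to improve control in a limiting construction is an idea from geometric topology; compare [BFMW].

## 2. Preliminaries

Products carry the maximum metric. Call $K$ **small** if $2K$ is less than the convexity radius of $M$. For small $K$ the path classes are determined by the points, so a $K$-cycle is just a cyclic sequence with $d(fx_i,x_{i+1})<K$.

For $\Gamma\subset M\times M$, a **$\Gamma$-cycle** is a cyclic sequence whose *steps* $(x_i,x_{i+1})$ all lie in $\Gamma$. We use two standard facts repeatedly.

**(C)** If $\Gamma$ is compact and $k$ is fixed, a cyclic sequence of length at most $k$ whose steps are sufficiently close to $\Gamma$ is as close as we please to a $\Gamma$-cycle.

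**(H)** Let $f_\theta$ be a homotopy. An open and closed subset of $\{(x,\theta):f_\theta^n(x)=x\}$ has the same fixed point index at $\theta=0$ and at $\theta=1$.

A homotopy from $f$ to $g$ is a **$K$-homotopy** if every initial segment of every track $\theta\mapsto f_\theta(x)$ is homotopic rel endpoints to a path of length less than $K$. By compactness, every homotopy is a $K$-homotopy for some finite $K$. If $K$ is small and $d(f,g)<K$, the geodesic homotopy is one.

The tracks of a $K$-homotopy turn exact cycles of $f_\theta$ into $K$-cycles of $f$, continuously in $\theta$. So (H) gives the following lemma.

**Lemma 1.** *If $g$ is $K$-homotopic to $f$, the index of a $K$-class $U$ of $f$ of length $n$ equals the index of $g^n$ on the exact cycles of $g$ that lie in $U$.*

This proves (1)⇒(2) in Theorem A: take one exact cycle for each periodic orbit of $g$.

## 3. A general position lemma

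A *graph* will mean a countable locally finite 1-complex, or a finite disjoint union of open intervals, regarded as edges without vertices. A **scaffold** for a map $g$ consists of:

- graphs $Y_0,Y_1$ and proper maps $\partial_0,\partial_1:Y_1\to Y_0$ that take vertices to vertices and take each open edge diffeomorphically onto an open edge;
- a map $\iota:Y_0\to M$;
- a homotopy $H:Y_1\times[0,1]\to M$ from $g\iota\partial_0$ to $\iota\partial_1$.

A **$Y$-cycle** is a cyclic sequence $(y_i)$ in $Y_1$ with $\partial_1y_i=\partial_0y_{i+1}$. Its *image* is $(\iota\partial_0y_i)$. The *relation* of the scaffold is
$$\Gamma=\mathrm{graph}(g)\cup\{(\iota\partial_0y,H(y,u)):y\in Y_1,\ u\in[0,1]\}.$$

**Lemma 2.** *Let $g$ be smooth, with finitely many periodic points of period at most $k$. After perturbing $\iota$ and $H$, every $\Gamma$-cycle of length at most $k$ is an exact cycle of $g$ or the image of a $Y$-cycle.*

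*The perturbations can be bounded by any given positive continuous functions on $Y_0$ and $Y_1$. The new $\iota$ is injective, is an immersion on open edges, and misses any given finite set. If $Y_0$ has no vertices and $\iota$ is smooth, the perturbation of $\iota$ can be small in the Whitney $C^2$ topology.*

*Proof.* We use Sard's theorem and the ordinary and multijet transversality theorems [GG, Ch. II]. Throughout, $j$ ranges over $0,\dots,k$.

Choose the images of the vertices one at a time. Each should be a regular value of every $g^j$. It should avoid the given finite set, the points of period at most $k$, and the images and preimages under the $g^j$ of the earlier choices. These conditions exclude only a null set.

Next perturb $\iota$ on the open edges to a smooth immersion that is transverse to every $g^j$ and misses the countably many points just mentioned. Also require $(\iota y,\iota y')\notin\mathrm{graph}(g^j)$ for $y\ne y'$. This is generic because $2<m$. Now $\iota$ is injective, and
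$$g^j(\iota Y_0)\cap\iota Y_0=\emptyset\qquad(1\le j\le k).\tag{2}$$
Moreover $g^{-j}(\iota c)$ is finite for a vertex $c$, and is an immersed 1-manifold for an open edge $c$.

Adjust $H$ to its new boundary values. Perturb it so that each arc $\{\text{vertex}\}\times(0,1)$ misses all the sets $g^{-j}(\iota Y_0)$, again using $2<m$. The rest of $Y_1\times(0,1)$ is a 2-manifold $S$. Make $H$ smooth and generic on $S$. In particular, $H(S)$ misses the preimages of the vertices. One further generic condition is imposed below.

Call a step of a $\Gamma$-cycle a *$g$-step* if it lies in $\mathrm{graph}(g)$. Otherwise call it a *$Y$-step* if it has the form $(\iota\partial_0y,\iota\partial_1y)$. The remaining steps are *$H$-steps*, and they come from points $w=(y,u)$ with $0<u<1$.

Consider a non-exact cycle of length at most $k$. Every step other than a $g$-step starts in $\iota Y_0$. By (2), a $Y$-step therefore cannot be followed by a $g$-step. If there are no $H$-steps, all steps are $Y$-steps, and the cycle is the image of a $Y$-cycle because $\iota$ is injective.

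It remains to exclude cycles with $H$-steps. In a shortest such cycle, these steps come from distinct points $w_a=(y_a,u_a)\in S$, $a\in\mathbb Z/r$. The step $w_a$ is followed by $j_a\ge0$ $g$-steps, then by zero or more $Y$-steps, and then by $w_{a+1}$.

Fix $r$, the numbers $j_a$ and all the edges involved. There are countably many choices. Then $H(w_a)$ lies in a 1-manifold $g^{-j_a}(\iota c_a)$, and its position there determines $y_{a+1}$ smoothly. Hence the multijet $(w_a,H(w_a))_a$ lies in an immersed submanifold of $(S\times M)^r$ of dimension $2r$, that is, of codimension $mr$. The space of $r$-tuples of distinct points of $S$ has dimension $2r<mr$. So a generic $H$ avoids all these submanifolds. ∎

## 4. Finitely many periods, with control

In this section $\varepsilon$ is small and $R=\{(x,y):d(fx,y)<\varepsilon\}$. An exact cycle of length $n$ of a smooth map $g$ is *nondegenerate* if $\det(I-Dg^n)\neq0$ there. Its index is then the sign of this determinant.

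**Lemma 3.** *Let $g$ be smooth with graph in $R$, and suppose its exact cycles of length at most $n$ are nondegenerate. Let $p=(p_i)$ and $p'=(p_i')$ be exact cycles of length $n$ and least period $n$. Suppose they have indices $-1$ and $+1$ and lie in the same $\varepsilon$-class of $f$.*

*Then there is a smooth $g'$ with graph in $R$ whose periodic points of period at most $n$ are those of $g$ other than the $p_i,p'_i$. We can take $g'=g$ near these remaining points and near any given finite set disjoint from $p$ and $p'$.*

*Proof.* **Step 1: a normal form.** Use charts centred at the $p_i$, and put $L_i=Dg(p_i)$. Nondegeneracy gives $c>0$ such that
$$\max_i|x_{i+1}-L_ix_i|\ge c\max_i|x_i|.$$
Consequently:

> $(*)$ A map that differs from $L_i$ by at most $c|x|/2$ on a ball about each $p_i$ has no exact cycle of length $n$ running through these balls other than $p$.

Using a cut-off function with very small support, we can replace $g$ near $p_i$ by any linear map within $c/4$ of $L_i$. By (C) and $(*)$, this does not change the periodic points of period at most $n$. By repeating the operation finitely often we can follow any path of nondegenerate tuples $(L_i)$.

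First make all the $L_i$ invertible, and choose the charts so that $L_1=\dots=L_{n-1}=I$. Write the coordinates as $(t,v)\in\mathbb R\times\mathbb R^{m-1}$, and put $\Pi(t,v)=(t,0)$. The set $\{L:\det(I-L)<0\}$ is connected, so we can move $L_0$ to $2^n\Pi$. Then move the other $L_i$ linearly to $\Pi$, which leaves the product unchanged, and rescale the charts.

Treat $p'$ in the same way, placing $p_i'$ at $(1,0)$. We obtain
$$g(t,v)=(2t,0)\ \text{ near }p_i,\qquad g(t,v)=\left(\tfrac{t+1}2,0\right)\ \text{ near }p'_i .$$

**Step 2: invariant arcs.** Choose a smooth path of $\varepsilon$-cycles $(\gamma_i(t))$, $t\in[0,1]$, from $p$ to $p'$. Arrange that $\gamma_i(t)=(t,0)$ in the charts near both ends. There is $\kappa>0$ such that
$$(\gamma_i(t),\gamma_{i+1}(t'))\in R\quad\text{whenever }|t-t'|\le\kappa.\tag{3}$$
Let $\tau$ be a diffeomorphism of $\mathbb R$ that equals $2t$ near $(-\infty,0]$, equals $(t+1)/2$ near $[1,\infty)$, and satisfies $t<\tau(t)<t+\kappa$ on $(0,1)$.

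Form the scaffold with
$$Y_0=Y_1=\mathbb Z/n\times(0,1),\quad \partial_0=\mathrm{id},\quad \partial_1(i,t)=(i+1,\tau t),\quad \iota(i,t)=\gamma_i(t),$$
and with the geodesic homotopy $H_i(t,u)$. This homotopy is stationary for $t$ near $0$ and $1$. The relation $\Gamma$ is compact, and it lies in $R$ by convexity. There are no $Y$-cycles, since $\tau(t)>t$.

Apply Lemma 2, with perturbations that are $O(t^2(1-t)^2)$ and preserve the 2-jets of the $\gamma_i$ at the ends. Keep (3) and $\Gamma\subset R$. The $\gamma_i$ are now disjoint embedded $C^2$ arcs that miss the given finite set and the other periodic points of period at most $n$. All $\Gamma$-cycles of length at most $n$ are exact cycles of $g$.

Choose thin disjoint $C^1$ tubes $T_i(t,v)$, $-\sigma\le t\le1+\sigma$, with $T_i(t,0)=\gamma_i(t)$ on $[0,1]$. Make them agree with the charts for $t\le0$ and for $t\ge1$. This may require reflecting one $v$-coordinate at $p_i'$, which does not affect the normal form.

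For small $r>0$ and $t\in[0,1]$, set
$$g_r(T_i(t,v))=\begin{cases}\gamma_{i+1}(\tau t),&|v|\le r,\\ H_i(t,\,2-|v|/r),&r\le|v|\le2r,\\ g\big(T_i(t,(|v|/r-2)v)\big),&2r\le|v|\le3r,\end{cases}$$
and let $g_r=g$ elsewhere. The normal form makes $g_r$ continuous at $t=0$ and $t=1$.

As $r\to0$, the graph of $g_r$ lies in arbitrarily small neighbourhoods of $\Gamma$. By (C), its exact cycles of length at most $n$ are close to those of $g$. Near $p_i$ we have $g_r(x)=2\Pi x+o(|x|)$ uniformly in $r$, and the analogous estimate holds near $p_i'$. So $(*)$ applies on balls that do not depend on $r$. Near the other periodic points $g_r=g$. Thus for small $r$ the map $g_r$ has graph in $R$ and has the same points of period at most $n$ as $g$.

**Step 3: cancellation.** Take $\beta>0$ very small, with $2^{n+2}\beta<\sigma$. Let $V$ be the set of points $T_i(t,v)$ with $-\beta<t<1+2\beta$ and $|v|<r$. On $V$ define
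$$g'(T_i(t,v))=T_{i+1}\Big(\big(1-\tfrac{|v|}r\big)(t-\beta)+\tfrac{|v|}r\,\tau(t),\ 0\Big),$$
and put $g'=g_r$ elsewhere. This is continuous, because $t-\beta=\tau(t)$ at $t=-\beta$ and at $t=1+2\beta$. By (3), its graph lies in $R$ when $r$ and $\beta$ are small.

On the axes, for $t\ge-\sigma/2$, the map $g'$ changes the parameter $t$ to $\min(\tau t,\,t-\beta)<t$. A point of $V$ is sent to an axis, with parameter in $[-2\beta,1+\beta]$. Its next $n$ iterates stay on the axes, with strictly decreasing parameter.

So no orbit of period at most $n$ meets $V$, and $V$ contains $p$ and $p'$. Finally, smooth $g'$ by a small perturbation away from the points near which it must equal $g$. By (C), this creates no new points of period at most $n$. ∎

Given a system $\mathcal S$, call a cyclic sequence **$\eta$-good** if it lies at distance less than $\eta$ from a copy, of the same length, of a member of $\mathcal S$. Say that a smooth map $g$ is **$(k,\eta)$-adapted** to $\mathcal S$ if:

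- the members of $\mathcal S$ of length at most $k$ are exact cycles of $g$;
- $g$ has finitely many exact cycles of length at most $k$, and all of them are $\eta$-good.

**Proposition 4.** *Let $\mathcal S$ be an $\varepsilon$-system for $f$. Suppose that all the points occurring in its members of length at most $k$ are distinct. Then for every $\eta>0$ there is a $(k,\eta)$-adapted map $g$ with $d(f,g)<\varepsilon$.*

*Proof.* Decrease $\eta$ so that the $\eta$-neighbourhood of each copy of length at most $k$ lies in the $\varepsilon$-class of that copy.

By convexity there is a smooth $g$ with graph in $R$ that is constant, with value $z_{i+1}$, near each point $z_i$ of each member of length at most $k$. All later changes will be supported away from these points and will keep the graph in $R$.

Suppose inductively that $n\le k$ and that all exact cycles of length less than $n$ are good. By (C), this is an open condition on $g$. By the Kupka–Smale argument for maps [S], a $C^1$-small perturbation makes all exact cycles of length at most $n$ nondegenerate. Let $b$ be the number of bad orbits of period $n$. They have least period $n$, since repetitions of good cycles are good.

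For each member $z$ whose length divides $n$, choose small disjoint balls $B_i$ about the $z_i$, of radius less than $\eta$, on which $g$ is constant. Redefine $g$ inside these balls, away from their centres, keeping $g(B_i)\subset\operatorname{int}B_{i+1}$. Do this so as to create $b$ nondegenerate *spare* orbits of least period $n$ of each index $\pm1$. Every cycle that meets the balls stays in them and is good. Another $C^1$-small perturbation restores nondegeneracy without increasing the number of bad orbits.

Take a bad cycle of length $n$, and let $U$ be its $\varepsilon$-class.

- If $U$ contains a copy of a member, then it contains a spare cycle of the opposite index.
- Otherwise $U$ has index zero and contains no good cycle. By Lemma 1 it contains a bad cycle of the opposite index.

In either case Lemma 3 removes the pair. After at most $b$ such steps, all exact cycles of length $n$ are good. This completes the induction. ∎

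## 5. Changing the scale

**Proposition 5.** *Let $\mathcal S$ be a $K$-system for $f$, with $K<\infty$. Let $k\ge0$, and assume that $K$ is small if $k\ge1$. Let $\eta>0$ be sufficiently small in terms of $f$ and $K$. Suppose that $g$ is $K$-homotopic to $f$ and is $(k,\eta)$-adapted to $\mathcal S$.*

*Then for every sufficiently small $\delta>0$ there are a map $f'\simeq f$ and a $\delta$-system $\mathcal S'$ for $f'$ such that:*

1. *$\mathcal S'$ has the same type as $\mathcal S$, and the same members of length at most $k$;*
2. *every $4\delta$-cycle of $f'$ of length at most $k$ is $5\eta$-good;*
3. *$d(f,f')<2K$ if $K$ is small.*

*Proof.* Call a length *short* if it is at most $k$, and *long* otherwise.

Let $E$ be the space of triples $e=(x,y,[\omega])$, where $\omega$ is a path from $f(x)$ to $y$. Let $|e|$ be the least length of a path in $[\omega]$. The space $E$ covers $M\times M$, and we give it the lifted metric. The map $e\mapsto x$ is a bundle whose fibre is the universal cover of $M$. A $K$-cycle is a cyclic sequence of composable elements of $E$ with $|e|<K$.

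The homotopy from $f$ to $g$ defines a section $\hat g:M\to E$ lying over the graph of $g$. Put
$$E_0=\{|e|\le K\},\qquad E_l=\hat g(M)\ \ (l\ge1),\qquad r_l=2^{-l}\eta .$$
The sets $E_l$ are compact. We take $2\eta$ to be small. If $K$ is small, we regard $\{|e|<2K\}$ as a subset of $M\times M$ and require it to contain the $3\eta$-neighbourhood of $E_0$.

**Step 1: a combinatorial model.** Let $\Theta$ be a bouquet of directed cycles of lengths $k+1,\dots,2k+1$. It has closed walks of every long length and of no short length.

For each $l\ge0$ choose a finite set $X_l\subset M$ whose open $r_l$-balls cover $M$. We define a finite directed graph $D_l$, said to have *level* $l$. Its vertices have *positions* in $M$ and its arrows have positions in $E$. It is the disjoint union of two parts.

- The first part has as vertices the pairs $(x,c)$, with $x\in X_l$ and $c$ a vertex of $\Theta$. The position of $(x,c)$ is $x$. Take any arrow $c\to c'$ of $\Theta$ and any $e\in E$ over $(x,x')\in X_l^2$ with $d(e,E_l)<r_l$. These give an arrow $(x,c)\to(x',c')$ with position $e$.
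- The second part has one vertex at each periodic point $p$ of $g$ of short period, and an arrow $p\to g(p)$ with position $\hat g(p)$.

A closed walk in $D_l$ **shadows** a cycle $(e_i)$ if, for each $i$, the position of its $i$-th arrow is at distance less than $r_l$ from $e_i$. By moving points to $X_l$ and choosing a closed walk in $\Theta$, or by using the second part for short cycles, we see the following.

> (a) Every long $K$-cycle of $f$ has a shadow of level $0$. Every exact cycle of $g$ has shadows of all levels.

Call two vertices, or two arrows, of levels $l$ and $l'$ **adjacent** if $|l-l'|\le1$ and their positions are at distance less than $2r_{\min(l,l')}$. Two closed walks of the same length are adjacent if their corresponding arrows are.

Two shadows of the same cycle are adjacent if their levels differ by at most one. A shadow of a cycle also shadows all nearby cycles. Since $K$-classes are connected, we obtain:

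> (b) Any two level $0$ shadows of cycles in the same long $K$-class are joined by a chain of adjacent closed walks of level $0$.

**Step 2: the scaffold.** The vertices of $Y_0$ are the vertices of all the $D_l$. The vertices of $Y_1$ are the arrows of all the $D_l$. In each graph, attach one edge, parametrized by $[0,1]$, for every *ordered* adjacent pair, including pairs with equal entries.

Source and target extend to parameter-preserving maps $\partial_0,\partial_1:Y_1\to Y_0$. Closed walks are $Y$-cycles. An ordered pair of adjacent closed walks determines a path of $Y$-cycles between them. Every $Y$-cycle lies on such a path.

Extend the positions along short geodesics to maps $\iota:Y_0\to M$ and $\iota_1:Y_1\to E$. Both $\hat g\iota\partial_0$ and $\iota_1$ are lifts of $\iota\partial_0$ to the bundle $E\to M$. Their distance tends to zero as the level tends to infinity.

Outside a finite subgraph, join these two lifts by short geodesics in the fibres. This homotopy extends over the finite subgraph because the fibres are simply connected. If $K$ is small, use short geodesics everywhere. Projecting to the second coordinate gives a homotopy $H$ from $g\iota\partial_0$ to $\iota\partial_1$.

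The diameters of the tracks of $H$ tend to zero with the level, so the relation $\Gamma$ of this scaffold is compact. If $K$ is small, then $\Gamma\subset\{d(fx,y)<2K\}$ by convexity. Apply Lemma 2, preserving these properties. Move $\iota$ by less than $\eta$ everywhere, and by less than $r_l$ at vertices of level $l$.

A short closed walk lies in the second part of some $D_l$, so its position is an $\eta$-good cycle. The image of any short $Y$-cycle is therefore $4\eta$-good. By Lemma 2, every short $\Gamma$-cycle is $4\eta$-good. By (C), for all sufficiently small $\delta$:

> (c) Every short cyclic sequence whose steps are within $5\delta$ of $\Gamma$ is $5\eta$-good.

Fix such a $\delta$.

**Step 3: truncation.** Let $L$ be large, and let $Y_1^L$ be the finite subgraph spanned by the vertices of level at most $L$. Approximate $\iota\partial_0$ on $Y_1^L$ by a piecewise linear embedding $j$ that misses the points of the short members of $\mathcal S$. This is possible since $m\ge3$. Put
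$$Y=j(Y_1^L),\qquad M^+=(M\times\{0\})\cup(Y\times[0,1]).$$
Identify $M$ with $M\times\{0\}$, and let $\mathrm{pr}:M^+\to M$ be the projection.

If the approximation is close enough, $g$ extends to a map $b:M^+\to M$ with
$$d(jy,\iota\partial_0y)<r_L,\qquad d\big(b(jy,u),H(y,u)\big)<r_L .$$
We take $r_L<\delta/4$. Define
$$\Omega_n=\{(w_i)\in(M^+)^n:\ d(bw_i,\mathrm{pr}\,w_{i+1})<\delta/2\ \text{ for all }i\in\mathbb Z/n\}.$$
This is an open subset of a polyhedron, so its components are open. It contains the exact cycles of $g$. It also contains $J(y)=((jy_i,1))_i$ for every $Y$-cycle $y$ of length $n$ in $Y_1^L$.

If $L$ is large enough, the following holds for all $n$ simultaneously.

> (d) An exact cycle $x$ of $g$ lies in the same component of $\Omega_n$ as $J(\alpha)$, for every level $0$ shadow $\alpha$ of $x$.

Indeed, by (a) there is a path of $Y$-cycles in $Y_1^L$ from $\alpha$ to a shadow $\alpha'$ of level $L$. As $L\to\infty$, the distances $d(j\alpha'_i,x_i)$ and $d(b(j\alpha'_i,u),x_{i+1})$ tend to zero, uniformly in $n$, $x$, $i$ and $u$. So we may lower $u$ from $1$ to $0$, and then move each $j\alpha'_i$ to $x_i$ along a short geodesic, without leaving $\Omega_n$. This proves (d).

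For a short member $z$ of $\mathcal S$, put $\hat z=z$. For a long member, choose a level $0$ shadow $\alpha$ and put $\hat z=J(\alpha)$. For a component $W$ of $\Omega_n$, let $i(W)$ be the index of $g^n$ on the exact cycles in $W$.

> (e) If $i(W)\neq0$, then $W$ contains a copy of some $\hat z$.

Suppose first that $n$ is short. Then $W$ contains an exact cycle $x$ of $g$, which is within $\eta$ of a copy $x'$ of a short member. The cycle $x'$ is also exact. The corresponding walks in the second part of $D_0$ are adjacent, so $x'\in W$ by (d).

Now suppose that $n$ is long, and let $U$ be a $K$-class of length $n$. By (b) and (d), one component of $\Omega_n$ contains all exact cycles of $g$ in $U$, together with $J(\alpha)$ for all level $0$ shadows $\alpha$ of cycles in $U$. By Lemma 1, $i(W)$ is the sum of the indices of the classes $U$ assigned in this way to $W$.

One of these classes is therefore essential, and contains a copy of a member $z$. If $z$ is short, this copy is an exact cycle of $g$. If $z$ is long, it is shadowed by the corresponding copy of the chosen shadow of $z$. In both cases the corresponding copy of $\hat z$ lies in $W$. This proves (e).

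**Step 4: returning to $M$.** Triangulate $M$ with mesh less than $\delta/2$, so that $Y$ is a full subcomplex. Choose the mesh so fine that no simplex meeting $Y$ contains a point of a short member. Let $Y^c$ be the subcomplex spanned by the vertices outside $Y$.

Every point of $M$ has the form $x=(1-\rho)y+\rho c$ in a simplex, with $y\in Y$ and $c\in Y^c$. As usual, a term with coefficient zero is omitted. Define $q_\theta:M\to M^+$, for $0\le\theta\le1$, by
$$q_\theta(x)=\begin{cases}(y,\ \theta-2\rho),&2\rho\le\theta,\\[2pt] (1-\rho')y+\rho'c,\quad \rho'=\dfrac{2\rho-\theta}{2-\theta},&2\rho\ge\theta.\end{cases}$$
Then $q_0$ is the inclusion, and $d(\mathrm{pr}\,q_\theta x,x)<\delta/2$.

The map $q=q_1$ is surjective and has connected fibres. To see this, note that a fibre is either a point or a copy of $\mathrm{lk}(\sigma)\cap Y^c$ for a simplex $\sigma$ of $Y$. If $\sigma$ is an edge, this set is $S^{m-2}$. If $\sigma$ is a vertex, it is a deformation retract of $S^{m-1}$ minus a finite set. Both are connected because $m\ge3$.

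The product map $q^{\times n}$ is therefore a closed surjection with connected fibres. So the preimage $W'$ of each component $W$ of $\Omega_n$ is connected.

Put $f'=bq$. The maps $bq_\theta$ form a homotopy from $g$ to $f'$. Each $W'$ consists of $\delta$-cycles of $f'$, and so lies in a single $\delta$-class.

For every $\theta$, the map $q_\theta^{\times n}$ sends exact cycles of $bq_\theta$ into $\Omega_n$. Thus the sets $W'$ partition the exact cycles of $f'$. By (H), the index of $(f')^n$ on the exact cycles in $W'$ is $i(W)$. It follows that every essential $\delta$-class of $f'$ contains some $W'$ with $i(W)\ne0$.

For each $z\in\mathcal S$, choose a coordinatewise preimage $z'$ of $\hat z$ under $q$. If $z$ is short, take $z'=z$. By (e), the cycles $z'$ form a $\delta$-system for $f'$. This proves assertion 1.

The graph of $f'$ lies within $\delta$ of $\Gamma$. Assertion 2 follows from (c). Assertion 3 holds for small $\delta$, because $\Gamma$ is a compact subset of the open set $\{d(fx,y)<2K\}$. ∎

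## 6. Proofs of Theorems A and B

**Proof of Theorem A.** It remains to prove (2)⇒(1).

A $K$-system is a $K'$-system for every $K'\ge K$, since an essential $K'$-class contains an essential $K$-class. After increasing $K$, we may therefore assume that $f$ is $K$-homotopic to a smooth map. Proposition 5 with $k=0$ gives a map $f_0\simeq f$, a small $\varepsilon_0$, and an $\varepsilon_0$-system $\mathcal S_0$ for $f_0$ of type $(a_d)$.

Suppose that $f_{k-1}$, $\varepsilon_{k-1}$ and $\mathcal S_{k-1}$ have been constructed. Move the members of length $k$ slightly within their classes, so that all points of all members of length at most $k$ are distinct. Their copies also move within their classes, so we still have a system.

Apply Propositions 4 and 5 with a sufficiently small $\eta<1/k$. We obtain a map $f_k\simeq f$, a number $\varepsilon_k<\varepsilon_{k-1}/2$, and an $\varepsilon_k$-system $\mathcal S_k$ for $f_k$ of type $(a_d)$. They satisfy $d(f_k,f_{k-1})<2\varepsilon_{k-1}$, and every $4\varepsilon_k$-cycle of $f_k$ of length at most $k$ is $(5/k)$-good. The members of length at most $k$ never change again. Call them *final*.

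The maps $f_k$ converge uniformly to a map $g$ with $d(g,f_k)<4\varepsilon_k$. In particular $g\simeq f$.

A final member of length $d$ is an $\varepsilon_k$-cycle of $f_k$ for all $k\ge d$, so it is an exact cycle of $g$. Since their points are distinct, the final members give $a_d$ distinct orbits of least period $d$.

Conversely, an exact cycle of $g$ of length $n$ is a $4\varepsilon_k$-cycle of $f_k$ for every $k$. For all $k\ge n$, it is therefore within $5/k$ of the finite set of length $n$ copies of final members. So it is one of these copies, and $g$ has no other periodic points. ∎

**Proof of Corollary C.** For $K>\operatorname{diam}M$ there is exactly one $K$-class of each length $n$, and its index is $L(f^n)$. Apply Theorem A. ∎

**Proof of Theorem B.** In all cases $f$ is essentially reducible. We claim that, after replacing $f$ by a homotopic map, there is $K<\infty$ with the following property.

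> (U) For every $n$, two exact cycles of length $n$ in the same $\infty$-class lie in the same $K$-class.

Assume (U). Choose one exact cycle from each essential irreducible orbit of Reidemeister classes. An essential $K$-class contains all the exact cycles of its Reidemeister class, so that Reidemeister class is essential. It reduces to an irreducible class, which is essential by essential reducibility. It therefore contains a copy of a chosen cycle. This copy is exact, so by (U) it lies in the given $K$-class.

The chosen cycles thus form a $K$-system of type $(NP_d(f)/d)$. Theorem A and (1) give the result. It remains to verify (U).

*Infra-nilmanifolds.* The map $f$ is homotopic to an affine map [L]. The iterates of an affine map are affine, and their nonempty fixed point classes are path-connected (Fel'shtyn and Lee; see [D, Proposition 4.1]). So (U) holds for every $K>0$.

*Finite fundamental group.* Take $K$ greater than the diameter of the universal cover $\tilde M$.

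*Abelian fundamental group $\pi$.* Choose an equivariant map $\psi:\tilde M\to\pi\otimes\mathbb R$. It is a quasi-isometry. Let $\tilde f$ be a lift of $f$, and let $\phi$ be the linear map induced by $f$ on $\pi\otimes\mathbb R$. The difference $\psi\tilde f-\phi\psi$ is $\pi$-invariant, hence bounded.

Two Nielsen equivalent fixed points of $f^n$ have lifts $x,x'$ with $\tilde f^nx=\gamma x$ and $\tilde f^nx'=\gamma x'$ for the same $\gamma\in\pi$. For $0\le i<n$, choose a path $c_i$ from $\tilde f^ix$ to $\tilde f^ix'$ such that $\psi c_i(\theta)$ stays near
$$(1-\theta)\,\psi\tilde f^ix+\theta\,\psi\tilde f^ix',$$
within a constant that depends only on $\psi$. Put $c_n=\gamma c_0$, which has the same property for $i=n$.

By linearity of $\phi$, the difference $\psi\tilde fc_i-\psi c_{i+1}$ is bounded independently of $n,x,x'$. Hence so is $d(\tilde fc_i,c_{i+1})$. The $c_i$ project to a path of $K$-cycles for a fixed $K$, which proves (U). ∎

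## 7. Proof of Theorem D

We construct pairs of periodic orbits of opposite index that are Nielsen equivalent, but only through pseudo-orbits whose jumps grow with the period.

### The group

Let $\Lambda=\mathbb Z[s]/(s^4)$. Let $A$ be the Heisenberg group over $\Lambda$, that is, the set $\Lambda^3$ with product
$$(v,\lambda,z)(v',\lambda',z')=(v+v',\ \lambda+\lambda',\ z+z'+\lambda v').$$
It is finitely generated and nilpotent. An element of word length $\ell$ has $z$-coefficients of size $O(\ell^2)$. Define a homomorphism $h:\mathbb Z^2\to A$ and a subgroup $C\cong\mathbb Z^3$ by
$$h(x,y)=(x+ys,\,0,\,0),\qquad C=\{(x+ys,\ 0,\ c+ys^3):x,y,c\in\mathbb Z\}.$$

**Lemma 6.** *Every $h(x,y)$ is conjugate in $A$ to an element of $C$. For $n\ge3$, every element of $C$ conjugate to $h(n-1,1)$ has $|c|\ge(n-1)^3$. Its word length in $A$ is therefore at least a constant times $n^{3/2}$.*

*Proof.* The conjugates of $(v,0,0)$ are the elements $(v,0,\lambda v)$. Write $v=x+ys$ and $\lambda=\sum\lambda_is^i$. Such a conjugate lies in $C$ exactly when
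$$\lambda_0y+\lambda_1x=0,\qquad\lambda_1y+\lambda_2x=0,\qquad\lambda_2y+\lambda_3x=y,$$
and then $c=\lambda_0x$.

The equations are homogeneous in $(x,y)$, so for existence we may assume that $x$ and $y$ are coprime. Choose integers $k,l$ with $ky^2+lx=1$. Then $(kx^2,\,-kxy,\,ky^2,\,ly)$ is a solution.

If $y=1$ and $x\ge2$, every solution has $\lambda_2=1-\lambda_3x\neq0$ and $c=\lambda_2x^3$. ∎

Let $G=A_2*_CA_3$ be the amalgam of two copies of $A$, indexed by $2$ and $3$. Let $h_j:\mathbb Z^2\to A_j$ be the two copies of $h$. By Lemma 6,
$$h_2(w)\text{ is conjugate to }h_3(w)\text{ in }G\quad\text{for every }w\in\mathbb Z^2.\tag{4}$$
Let $\Phi$ be the free group on $b_1,b_2$, and put $\pi=G\times\Phi$. This group is finitely presented.

### The map

Since $m\ge4$, there is a compact orientable smooth $m$-manifold $P$ with boundary such that $\pi_1P=\pi$. Boundary connected sums with copies of $S^2\times D^{m-2}$ and $S^3\times D^{m-3}$ let us assume that $\chi(P)=0$.

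Take one more boundary connected sum with each of these two manifolds, and let $M$ be the double of the result. Then $M$ contains
$$X=P\vee S^2\vee S^3$$
as a retract. Let $r:M\to X$ be a retraction.

Define $F:X\to X$ to be the identity on $P$. For $j=2,3$, write $S^j=\mathbb R^j\cup\{\infty\}$, with $\infty$ as the wedge point. In the open unit ball choose four disjoint closed balls $B_{\mu\nu}$, $\mu,\nu\in\{1,2\}$, and smaller concentric balls $B'_{\mu\nu}$. Define $F$ on $S^j$ as follows, where $e_1,e_2$ is the standard basis of $\mathbb Z^2$.

- The complement of the four balls goes to the wedge point.
- On the shell between $\partial B_{\mu\nu}$ and $\partial B'_{\mu\nu}$, each inward radius traverses a fixed loop in $P$ representing $(h_j(e_\mu),b_\nu)$.
- The interior of $B'_{\mu\nu}$ goes onto $\mathbb R^j$ by a radial homeomorphism that is an expanding homothety on the preimage of the unit ball.

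The fixed set of $F^n$ consists of $P$ and finitely many isolated points. Near $P$ the map $F^n$ is a retraction onto $P$, so $P$ has index $\chi(P)=0$. In $S^j$ there is one isolated fixed point, of index $(-1)^j$, for each itinerary $(\mu_1\nu_1,\dots,\mu_n\nu_n)$.

Let $\tilde F$ be the lift to the universal cover $\tilde X$ that is the identity over $P$. It commutes with $\pi$. The Nielsen class of a fixed point $x$ of $F^n$ is determined by its *label*, the conjugacy class of the element $\gamma$ with $\tilde F^n\tilde x=\gamma\tilde x$. For the point with the above itinerary, lifted to the sphere at the base point of $\tilde X$,
$$\gamma=\big(h_j(e_{\mu_1}+\dots+e_{\mu_n}),\ b_{\nu_1}\cdots b_{\nu_n}\big).\tag{5}$$
By (4), the points of $S^2$ and $S^3$ with the same itinerary are Nielsen equivalent. Their indices are opposite.

Put $f=Fr:M\to M$. Then $f^n$ has the same fixed points as $F^n$. They have the same indices, by commutativity of the index. Points that are Nielsen equivalent in $X$ remain so in $M$. Hence $N(f^n)=0$ for all $n$.

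### Periodic points of a homotopic map

Let $f_\theta$ be any homotopy from $f$ to a map $g$. Let $\hat M\supset\tilde X$ be the $\pi$-covering of $M$ pulled back from $\tilde X$ by $r$. Lift $f$ to the equivariant map that extends $\tilde F$, and lift the homotopy to maps $\hat f_\theta$. These commute with $\pi$. By cocompactness there is $K$ such that
$$d(\hat f_\theta\hat x,\hat x)\le K\quad\text{for all }\hat x\text{ and }\theta.$$
Fixed points of $f_\theta^n$ have labels as before, and the label is locally constant in $(x,\theta)$.

Let $T$ be the Bass–Serre tree of $G$, on which $\pi$ acts through $G$. It has a base edge with stabilizer $C\times\Phi$. The endpoints $o_2,o_3$ of this edge have stabilizers $A_2\times\Phi$ and $A_3\times\Phi$. A vertex has *type* $j$ if it lies in the orbit of $o_j$.

Since $T$ is contractible, we can construct, cell by cell, an equivariant map $\psi:\hat M\to T$ that sends the base lift of the unit ball of $S^j$ to $o_j$. It sends compact sets into finite subtrees.

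Fix a positive word $u$ of length $n$ in $b_1,b_2$. Let $\Sigma$ be the set of pairs $(x,\theta)$ such that $x$ is a fixed point of $f_\theta^n$ whose label is the class of $(h_2(n-1,1),u)$.

For $(x,\theta)\in\Sigma$, choose a lift $\hat x$ and write $\hat f_\theta^n\hat x=\gamma\hat x$. The fixed subtree $T^\gamma$ is nonempty, since $\gamma$ is conjugate into $A_2\times\Phi$.

**Claim.** *For all sufficiently large $n$, independently of $u$, the point of $T^\gamma$ nearest to $\psi(\hat x)$ is a vertex.*

Otherwise $\psi(\hat x)$ lies in the interior of an edge fixed by $\gamma$. A compact fundamental set of $\hat M$ maps into finitely many edges, and $\pi$ is transitive on edges. After translating $\hat x$ and conjugating $\gamma$, we may therefore assume that this edge is the base edge and that $\hat x$ lies in a fixed compact set.

Then $\gamma\in C\times\Phi$. Since $d(\hat x,\gamma\hat x)\le Kn$, the word length of $\gamma$ in $\pi$ is $O(n)$. Apply the homomorphism $\pi\to G\to A$ that identifies the two copies of $A$. We get an element of $C$ of word length $O(n)$ that is conjugate to $h(n-1,1)$. For large $n$ this contradicts Lemma 6, and the claim follows.

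The type of the nearest vertex does not depend on the lift $\hat x$. Nearest-point projection is continuous, so by the claim the type is locally constant on $\Sigma$.

At $\theta=0$, the set $\Sigma$ contains no point of $P$, since those points have trivial label. By (5), its points in $S^j$ have type $j$. So its type $2$ part is a nonempty finite set of points of index $+1$. By (H), the set $\Sigma$ contains a point $(x,1)$, and $x$ is a fixed point of $g^n$.

The point $x$ has least period $n$. Indeed, otherwise its label would be a proper power. But the homomorphism $\pi\to A\to\Lambda$ given by the $v$-coordinate sends the label to the primitive vector $(n-1)+s$.

Finally, points on the same orbit have the same label, and the positive words of length $n$ fall into at least $2^n/n$ conjugacy classes of $\Phi$. So for all large $n$ the map $g$ has at least $2^n/n$ orbits, and hence at least $2^n$ points, of least period $n$. ∎
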